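\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Phir}{\Phi_{\mathrm r}}
\newcommand{\Phid}{\Phi_{\mathrm d}}
\newcommand{\Omr}{\Omega_{\mathrm r}}
\newcommand{\Omd}{\Omega_{\mathrm d}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{Recovery from Errors and Erasures\\ without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Jalali, Sanghavi and Caramanis showed that minimizing the nuclear norm plus the entrywise $\ell_1$ norm recovers an incoherent low-rank matrix exactly when {\em (a)} most entries are erased and {\em (b)} a constant fraction of the rest are corrupted, each pattern having a random and a deterministic part. We give a short proof of their unified guarantee. It constructs no dual certificate: we bound the increase of the objective directly, and a symmetrization argument reduces the bound to two norms of one random matrix with independent entries. The same proof lowers the sampling requirement from six logarithms to one, makes the number of deterministic errors and erasures allowed independent of the sampling rate, and lets the error values depend on the random locations.
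\end{abstract}

\section{Introduction}

A large data matrix can often be modeled as having low rank, and this structure makes it possible both to fill in missing entries \cite{CanRec,Gro,Recht} and to repair corrupted ones \cite{cspw,CLMW,HKZ}. One convex program, which penalizes the nuclear norm of the matrix and the $\ell_1$ norm of the errors, performs the two tasks together.

This paper concerns the {\em unified guarantee} for that program, due to Chen, Jalali, Sanghavi and Caramanis \cite[Theorem 1]{CJSC}. It allows a vanishing fraction of observations, a constant fraction of random errors, and further deterministic errors and erasures. The original proof randomizes the signs of the errors, inverts the sampling operator on a tangent space, and builds a dual certificate by the golfing scheme. The errors and the golfing batches are dependent, so validating the certificate takes an expansion into polynomially many operator products, a net argument and decoupling.

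We prove the guarantee, stated below as Theorem~\ref{thm:unified}, without any of these devices. The proof establishes the stronger Theorem~\ref{thm:improved} along the way. A few more lines give Theorem~\ref{thm:sign}, which covers dense errors with random signs.

The idea is as follows. When the true matrix is perturbed by $H$, the $\ell_1$ term of the objective grows by at least $\sum_{ij}X_{ij}|H_{ij}|$, where $X_{ij}$ is $1$, $-1$ or $0$ according as the entry is clean, corrupted or erased. Apart from the deterministic entries, the mean of this sum is at least a positive multiple of $\|H\|_1$. After symmetrization the absolute values can be dropped from its fluctuation. What remains is linear in $H$, so H\"older's inequality bounds it for all $H$ at once. We quote only two concentration results: the scalar Bernstein inequality, and a bound on the norm of a matrix with independent entries. Results of both kinds are also quoted in \cite{CJSC}.

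\section{Main Contributions}

\subsection{Setup}

\noindent{\bf The problem:} Let $C=A^*+B^*\in\R^{n_1\times n_2}$, where $B^*$ is a fixed matrix of rank $r\ge1$ and the error matrix $A^*$ vanishes outside a set $\Omega$. We see the entries of $C$ in a set $\Phi$ and want to find $B^*$. Throughout, $n=\min\{n_1,n_2\}$ and $N=\max\{n_1,n_2\}$.

The two sets have the form $\Phi=\Phir\cap\Phid$ and $\Omega=\Omr\cup\Omd$. The sets $\Phid$ and $\Omd$ are fixed, and
\[
D=\Phid^c\cup\Omd
\]
has at most $d$ entries in each row and each column. Each entry belongs to $\Phir$ with probability between $p_0$ and $2p_0$, and to $\Omr$ with probability at most $\tau$. These probabilities may vary from entry to entry, and all the membership events are independent.

\medskip
\noindent{\bf The algorithm:} For a tradeoff parameter $\gamma>0$, solve
\begin{equation}\label{eq:prog}
\min_{A,B}\ \gamma\|A\|_1+\|B\|_*\qquad\text{s.t.}\qquad \PP_\Phi(A+B)=\PP_\Phi(C).
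\end{equation}
Here $\PP_\Phi$ sets the entries outside $\Phi$ to zero. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, while $\|\cdot\|_*$, $\|\cdot\|_F$ and $\|\cdot\|$ are the nuclear, Frobenius and spectral norms. We say that \eqref{eq:prog} {\em succeeds} if its unique solution is $(\PP_\Phi(A^*),B^*)$.

\medskip
\noindent{\bf Incoherence:} As in \cite{CJSC}, the compact singular value decomposition $B^*=U\Sigma V^\top$ is assumed to satisfy
\begin{equation}\label{eq:inc}
\max_i\|U^\top e_i\|^2\le\frac{\mu r}{n_1},\qquad
\max_j\|V^\top e_j\|^2\le\frac{\mu r}{n_2},\qquad
\|UV^\top\|_\infty\le\sqrt{\frac{\mu r}{n_1n_2}}
\end{equation}
for some $\mu\ge1$.

\subsection{Unified Guarantee}

\begin{theorem}[Unified Guarantee \cite{CJSC}]\label{thm:unified}
There are universal constants $C_0,\rho_{\mathrm r},\rho_s,\rho_{\mathrm d}>0$ with the following property. If
\[
p_0\ge\rho_{\mathrm r}\frac{\mu r\log^6N}{n},\qquad
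\tau\le\rho_s,\qquad
d\le\rho_{\mathrm d}\frac{n}{\mu r}\cdot\frac{p_0^2}{\log^4n},
\]
then \eqref{eq:prog} with $\gamma=\frac{1}{32\sqrt{p_0(d+1)N}}$ succeeds with probability greater than $1-C_0n^{-10}$.
\end{theorem}

\begin{remark*}
(a) The proof in \cite{CJSC} is written for square matrices with $\Phir$ sampled at rate exactly $p_0$. In that setting the statement above is theirs, with the same hypotheses, $\gamma$ and probability. (b) Their printed statement has $n$ in the two places where we have $N$, and it sets no upper limit on the observation probabilities. Each of these three points needs correcting, as the examples in the Appendix show.
\end{remark*}

\textbf{Comparison with previous work.}
The closest alternative proof we know is that of Li \cite{Li}. It treats $d=0$, needs $p_0\gtrsim\mu r\log^2n/n$, and, like \cite{CJSC,CLMW}, relies on sign derandomization and on the golfing scheme of Gross \cite{Gro}. Arguments without certificates are common in the statistical literature, for example \cite{KLT}, where they give error bounds rather than exact recovery.

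Our method comes from the sampling of subspaces of $\ell_1$. For $H$ in the tangent space at $B^*$, Lemma~\ref{lem:uniform} below is essentially the argument of Talagrand \cite{Tal}, as simplified by Cohen and Peng \cite{CP}: symmetrize, drop the absolute values, and project the random signs onto the subspace. The treatment of the orthogonal component follows the Rademacher bounds for the nuclear norm ball in \cite{SS,FS}. Our contribution is to combine the two in one inequality for all $H$, and to observe that this inequality already implies exact recovery. Gong, Lai and Ma \cite{GLM} recently proved a related $\ell_1$ inequality on the tangent space by chaining. They use it to study local optimality in a nonconvex, fully observed problem, with $\tau\lesssim1/\log n$ and rank below $\sqrt n$.

\subsection{Improved Unified Guarantee}

Theorem~\ref{thm:unified} is a consequence of the next result.

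\begin{theorem}[Improved Unified Guarantee]\label{thm:improved}
There is a universal constant $\rho$ with the following property. Let $N\ge3$ and $\kappa=1-2\tau>0$, and suppose that
\begin{equation}\label{eq:hyp}
\kappa^2p_0\ge\rho\,\frac{\mu r\log N}{n},\qquad d\le\frac{\kappa n}{36\mu r},
\end{equation}
\begin{equation}\label{eq:gamma}
\frac{2}{\kappa p_0}\sqrt{\frac{\mu r}{n_1n_2}}<\gamma\le\frac{1}{21\sqrt{p_0N}+3p_0d}.
\end{equation}
Then, with probability at least $1-12N^{-10}$, the program \eqref{eq:prog} succeeds simultaneously for every $A^*$ that vanishes outside $\Omega$.
\end{theorem}

\begin{remark*}
Under \eqref{eq:hyp} the ratio of the left endpoint of \eqref{eq:gamma} to the right one is at most $42/\sqrt\rho+1/6$, which is less than $1$ for our $\rho$. So the right endpoint is always a valid choice of $\gamma$, and it does not involve $\mu$, $r$ or $\tau$.
\end{remark*}

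\textbf{Comparison with previous work.}
For fixed $\tau<1/2$, the bound on $d$ has the same order as in the purely deterministic results \cite{HKZ}, \cite[Theorem 3]{CJSC}, even at the smallest permitted $p_0$. The derandomization in \cite{CLMW,CJSC,Li} fixes the error signs before the locations are drawn; here they may be chosen afterwards. For completion without errors, the rate $\mu r\log n/n$ was recently obtained by Hariri \cite{Har} and by Yan et al.\ \cite{Yan} through new dual certificates. They do not need the third condition in \eqref{eq:inc}, so their theorems do not follow from ours.

\subsection{Guarantee for Errors with Random Sign}

\begin{theorem}[Errors with Random Sign]\label{thm:sign}
Suppose that the signs of $A^*$ on $\Omr\setminus\Omd$ are given by independent fair signs, independent of $\Phir$ and $\Omr$. If $N\ge3$ and \eqref{eq:hyp}, \eqref{eq:gamma} hold with $\kappa=1-\tau$, then \eqref{eq:prog} succeeds with probability at least $1-12N^{-10}$.
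\end{theorem}

\textbf{Comparison with previous work.}
Ganesh et al.\ \cite{Gan} showed that random signs allow $\tau$ close to $1$ when all entries are observed, and \cite[Theorem 2]{CJSC} extended this to the present model. Theorem~\ref{thm:sign} contains that extension, with the same corrections as in Theorem~\ref{thm:unified}.

\section{Proof of Theorems \ref{thm:unified} and \ref{thm:improved}}

We prove Theorem~\ref{thm:improved} in five steps and deduce Theorem~\ref{thm:unified} at the end. Take $\rho=\max\{3\cdot10^4,\,44c\}$, where $c$ is the constant of Fact~\ref{fact:norm} in the Appendix, and assume \eqref{eq:hyp}.

We first fix notation. Put $\theta=\mu r/n$, so that $\theta\ge1/N$ and $\mu r/(n_1n_2)=\theta/N$. Write $|H|$ for the matrix with entries $|H_{ij}|$. With $P=UU^\top$ and $Q=VV^\top$, let
\[
\PP_\T H=PH+HQ-PHQ,\qquad H_\perp=H-\PP_\T H=(I-P)H(I-Q).
\]
The map $\PP_\T$ is the orthogonal projection onto the tangent space at $B^*$. Hence, for all $Z$ and $H$,
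\begin{equation}\label{eq:split}
\ip ZH=\ip{\PP_\T Z}{H}+\ip{Z}{H_\perp}\le\|\PP_\T Z\|_\infty\|H\|_1+\|Z\|\,\|H_\perp\|_*.
\end{equation}
By \eqref{eq:inc}, the columns of $P$ and $Q$ have length at most $\sqrt\theta$, and their entries have magnitude at most $\theta$. The matrices $T_{ij}=\PP_\T(e_ie_j^\top)$ satisfy
\begin{equation}\label{eq:T}
\|T_{ij}\|_F^2=P_{ii}+Q_{jj}-P_{ii}Q_{jj}\le2\theta,\qquad
\|T_{ij}\|_\infty=\max_{k,l}|\ip{T_{ij}}{T_{kl}}|\le2\theta .
\end{equation}

\subsection{Step 1: The Increase of the Objective}

For a given $B$, the unique best $A$ in \eqref{eq:prog} is $\PP_\Phi(C-B)$. So it suffices to show that $B^*$ is the unique minimizer of
\[
F(B)=\|B\|_*+\gamma\|\PP_\Phi(C-B)\|_1 .
\]
Let $X$ be the matrix equal to $1$ on $\Phi\setminus\Omega$, to $-1$ on $\Phi\cap\Omega$, and to $0$ outside $\Phi$.

\begin{lemma}\label{lem:obj}
For every $H$,
\[
F(B^*+H)-F(B^*)\ge\|H_\perp\|_*-\sqrt{\theta/N}\,\|H\|_1+\gamma\ip X{|H|}.
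\]
\end{lemma}
\begin{proof}
Let $H_\perp=U_1\Sigma_1V_1^\top$ be a compact singular value decomposition. Since $U^\top U_1=0$ and $V^\top V_1=0$, the matrix $G=UV^\top+U_1V_1^\top$ has spectral norm $1$. Thus
\[
\|B^*+H\|_*\ge\ip G{B^*+H}=\|B^*\|_*+\|H_\perp\|_*+\ip{UV^\top}H,
\]
and the last term is at least $-\sqrt{\theta/N}\|H\|_1$ by \eqref{eq:inc}. For the $\ell_1$ term, every $(i,j)\in\Phi$ satisfies $|A^*_{ij}-H_{ij}|-|A^*_{ij}|\ge X_{ij}|H_{ij}|$.
\end{proof}

\subsection{Step 2: Deterministic Errors and Erasures}

\begin{lemma}\label{lem:det}
For every $H$, we have $\|\PP_DH\|_1\le3\theta d\,\|H\|_1+d\,\|H_\perp\|_*$.
\end{lemma}
\begin{proof}
Let $S=\PP_D(\sgn H)$, so that $\|\PP_DH\|_1=\ip SH$. We estimate $S$ in the manner of \cite{cspw,HKZ}. For unit vectors $x,y$ we have $x^\top Sy\le\sum_{(i,j)\in D}(x_i^2+y_j^2)/2\le d$, so $\|S\|\le d$. An entry of $PS$ or $SQ$ is a sum of at most $d$ terms of magnitude at most $\theta$. Also $|(PSQ)_{ij}|\le\|Pe_i\|\,\|S\|\,\|Qe_j\|\le\theta d$. Hence $\|\PP_\T S\|_\infty\le3\theta d$, and \eqref{eq:split} gives the claim.
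\end{proof}

Outside $D$ we have $\E X_{ij}\ge p_0(1-2\tau)=\kappa p_0$. On $D$ we have $\E X_{ij}\ge-2p_0\ge\kappa p_0-3p_0$. Since $9\theta d\le\kappa/4$, Lemma~\ref{lem:det} yields
\begin{equation}\label{eq:mean}
\ip{\E X}{|H|}\ge\kappa p_0\|H\|_1-3p_0\|\PP_DH\|_1\ge\tfrac34\kappa p_0\|H\|_1-3p_0d\,\|H_\perp\|_* .
\end{equation}
The deterministic sets play no further role.

\subsection{Step 3: Random Linear Forms}

Random fluctuations will be measured by the norm
\[
\psi(H)=\frac{\kappa p_0}{12}\|H\|_1+7\sqrt{p_0N}\,\|H_\perp\|_* .
\]

\begin{lemma}\label{lem:linear}
Let $Z$ have independent, symmetrically distributed entries with $|Z_{ij}|\le2$ and $\E Z_{ij}^2\le4p_0$. With probability at least $1-4N^{-10}$, we have $\ip ZH\le\psi(H)$ for all $H$.
\end{lemma}
\begin{proof}
We bound the two norms of $Z$ in \eqref{eq:split}. By \eqref{eq:T}, the entry $(\PP_\T Z)_{ij}=\ip Z{T_{ij}}$ is a sum of independent centered terms of magnitude at most $4\theta$ and total variance at most $8p_0\theta$. Bernstein's inequality (Fact~\ref{fact:bern}) and a union bound give
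\[
\Prob\Big[\|\PP_\T Z\|_\infty>\frac{\kappa p_0}{12}\Big]\le2N^2\exp\Big(-\frac{(\kappa p_0/12)^2}{17p_0\theta}\Big)\le2N^{2-\rho/2448}\le2N^{-10}.
\]
Next apply Fact~\ref{fact:norm} with $b=2$, $\sigma=2\sqrt{p_0N}$ and $t=\sqrt{p_0N}$. Since $p_0N\ge\rho\log N$,
\[
\Prob\big[\|Z\|>7\sqrt{p_0N}\big]\le2N\exp\Big(-\frac{p_0N}{4c}\Big)\le2N^{-10}.\qedhere
\]
\end{proof}

\subsection{Step 4: From Linear Forms to Absolute Values}

The next lemma is a version for probabilities of the contraction principle \cite[Theorem 4.12]{LT}, in the case of the absolute value. Like that principle, it is proved one coordinate at a time.

\begin{lemma}\label{lem:contract}
Let $Z$ have independent, symmetrically distributed entries, each taking finitely many values. Then
\[
\Prob\big[\exists H:\ \ip Z{|H|}>\psi(H)\big]\le\Prob\big[\exists H:\ \ip ZH>\psi(H)\big].
\]
\end{lemma}
\begin{proof}
We replace $Z_{ij}|H_{ij}|$ by $Z_{ij}H_{ij}$ for one entry after another, and check that no replacement lowers the probability. Write $Z_{ij}=\varepsilon a$, where $a=|Z_{ij}|$ and $\varepsilon$ is an independent fair sign. Condition on $a$ and on all other entries of $Z$. The events before and after the replacement are then
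\[
\mathcal E=\{\exists H:\ \varepsilon a|H_{ij}|>g(H)\},\qquad
\mathcal E'=\{\exists H:\ \varepsilon aH_{ij}>g(H)\},
\]
with the same function $g$, which does not depend on $\varepsilon$. If $\mathcal E$ holds for at least one value of $\varepsilon$, then some $H$ has $a|H_{ij}|>g(H)$, so $\mathcal E'$ holds for at least one value. If $\mathcal E$ holds for both values, then some $H$ has $-a|H_{ij}|>g(H)$, so $\mathcal E'$ holds for both.
\end{proof}

We pass from symmetric matrices to $X$ by the ghost sample argument of Vapnik and Chervonenkis \cite{VC}.

\begin{lemma}\label{lem:uniform}
Let $X$ be any matrix with independent entries in $\{0,\pm1\}$ and $\Prob[X_{ij}\ne0]\le2p_0$. With probability at least $1-8N^{-10}$,
\begin{equation}\label{eq:uniform}
\ip X{|H|}\ge\ip{\E X}{|H|}-2\psi(H)\qquad\text{for all }H.
\end{equation}
\end{lemma}
\begin{proof}
Let $X'$ be an independent copy of $X$, and fix $H\ne0$. Since $H=\sum_{ij}H_{ij}T_{ij}+H_\perp$, the bounds \eqref{eq:T} and \eqref{eq:hyp} give
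\[
2\sqrt{p_0}\,\|H\|_F\le\sqrt{8p_0\theta}\,\|H\|_1+2\sqrt{p_0}\,\|H_\perp\|_*\le\psi(H).
\]
So the variance of $\ip{X'}{|H|}$ is at most $2p_0\|H\|_F^2\le\psi(H)^2/2$. By Chebyshev's inequality,
\begin{equation}\label{eq:ghost}
\ip{X'}{|H|}\ge\ip{\E X}{|H|}-\psi(H)\qquad\text{with probability at least }\tfrac12 .
\end{equation}
For each of the finitely many values of $X$ for which \eqref{eq:uniform} fails, choose an $H$ that violates it. This $H$ is nonzero and does not depend on $X'$. By \eqref{eq:ghost}, it satisfies $\ip{X'-X}{|H|}>\psi(H)$ with conditional probability at least $\frac12$. The matrix $Z=X'-X$ meets the hypotheses of Lemmas~\ref{lem:linear} and~\ref{lem:contract}, and therefore
\[
\tfrac12\,\Prob[\eqref{eq:uniform}\text{ fails}]\le\Prob\big[\exists H:\ip Z{|H|}>\psi(H)\big]\le\Prob\big[\exists H:\ip ZH>\psi(H)\big]\le4N^{-10}.\qedhere
\]
\end{proof}

\subsection{Step 5: Optimality}

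\begin{proof}[Proof of Theorem~\ref{thm:improved}]
Lemma~\ref{lem:uniform} applies to the matrix $X$ of Step 1. Suppose that \eqref{eq:uniform} holds; this event does not involve the values of $A^*$. We weaken $2\psi$ to $3\psi$, keeping the spare $\psi$ for Section~\ref{sec:sign}. Then Lemma~\ref{lem:obj} and \eqref{eq:mean} give, for all $H$,
\begin{equation}\label{eq:final}
F(B^*+H)-F(B^*)\ge\Big(\frac{\gamma\kappa p_0}{2}-\sqrt{\frac\theta N}\Big)\|H\|_1+\Big(1-\gamma\big(21\sqrt{p_0N}+3p_0d\big)\Big)\|H_\perp\|_* .
\end{equation}
By \eqref{eq:gamma}, the first coefficient is positive and the second is nonnegative. Hence $B^*$ is the unique minimizer of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unified}]
Take $C_0=2^{11}$, $\rho_s=\frac14$, $\rho_{\mathrm r}=4\rho$ and $\rho_{\mathrm d}=2^{-15}$. The claim is vacuous for $n\le2$, so let $n\ge3$. Then $\kappa\ge\frac12$ and $\log N\ge\log n\ge1$. The hypotheses give the first condition in \eqref{eq:hyp}, and also
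\begin{equation}\label{eq:small}
\theta(d+1)\le(\rho_{\mathrm d}+1/\rho_{\mathrm r})\,p_0<2^{-12}\kappa^2p_0 .
\end{equation}
This implies the second condition in \eqref{eq:hyp}. For $\gamma=1/(32\sqrt{p_0(d+1)N})$, the inequality between the outer terms of \eqref{eq:small} is exactly the lower bound in \eqref{eq:gamma}. The upper bound holds because $p_0d\le N$, so that $21\sqrt{p_0N}+3p_0d\le24\sqrt{p_0(d+1)N}$. Now apply Theorem~\ref{thm:improved}.
\end{proof}

\section{Proof of Theorem \ref{thm:sign}}\label{sec:sign}

Let $R=\Phi\cap(\Omr\setminus\Omd)$ and $E=\PP_R(\sgn A^*)$, and redefine $X$ to be $0$ on $R$. For $(i,j)\in R$ we use the bound $|A^*_{ij}-H_{ij}|-|A^*_{ij}|\ge-E_{ij}H_{ij}$. Lemma~\ref{lem:obj} then holds with $\ip X{|H|}-\ip EH$ in place of $\ip X{|H|}$.

Outside $D$ we now have $\E X_{ij}\ge p_0(1-\tau)$, so \eqref{eq:mean} holds with $\kappa=1-\tau$. Steps 3 and 4 used $\kappa$ only through \eqref{eq:hyp} and $0<\kappa\le1$. Apply Lemma~\ref{lem:uniform} to $X$ and Lemma~\ref{lem:linear} to $E$. With probability at least $1-12N^{-10}$,
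\[
\ip X{|H|}-\ip EH\ge\ip{\E X}{|H|}-3\psi(H)\qquad\text{for all }H.
\]
This gives \eqref{eq:final} and proves the theorem. \hfill$\square$

The hypotheses of \cite[Theorem 2]{CJSC} imply $\theta(d+1)\le(\rho_{\mathrm d}+1/\rho_{\mathrm r})\kappa^2p_0$ with $\kappa=1-\tau$. That theorem therefore follows by the same check as Theorem~\ref{thm:unified}.

\appendix

We state the two quoted inequalities, both used only in Lemma~\ref{lem:linear}, and then give the examples mentioned after Theorem~\ref{thm:unified}.

\begin{fact}[{Bernstein's inequality \cite[Chapter 2]{BLM}}]\label{fact:bern}
Let $Y_1,\dots,Y_m$ be independent centered random variables with $|Y_k|\le b$ and $\sum_k\E Y_k^2\le v$. For every $t>0$,
\[
\Prob\Big[\Big|\sum_kY_k\Big|>t\Big]\le2\exp\Big(-\frac{t^2}{2v+\frac23bt}\Big).
\]
\end{fact}

\begin{fact}[{\cite[Corollary 3.12]{BvH}}]\label{fact:norm}
There is a universal constant $c$ with the following property. Let $Z\in\R^{n_1\times n_2}$ have independent, symmetrically distributed entries with $|Z_{ij}|\le b$, and suppose that the variances in each row and in each column sum to at most $\sigma^2$. For every $t\ge0$,
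\[
\Prob\big[\|Z\|>3\sigma+t\big]\le(n_1+n_2)\exp\Big(-\frac{t^2}{cb^2}\Big).
\]
\end{fact}

Fact~\ref{fact:norm} is the cited corollary with $\varepsilon=\frac12$, applied to the symmetric matrix $\left(\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right)$. Its sharpness is needed only to reach the particular $\gamma$ of Theorem~\ref{thm:unified}. The matrix Bernstein inequality would give $\|Z\|=O(\sqrt{p_0N\log N})$ instead. This lowers the right endpoint of \eqref{eq:gamma} by a factor $O(\sqrt{\log N})$, and for large $\rho$ the interval remains nonempty under \eqref{eq:hyp}.

\medskip
\noindent{\bf The corrections to the statement.}
Let $B^*$ be the $n\times N$ all-ones matrix, so that $\mu=r=1$, and let $d=0$. Fix any $\tau\in(0,1)$ with $\tau\le\rho_s$. Observe every entry, corrupt each one with probability $\tau$, and let $A^*$ be the indicator matrix of $\Omega$. Put $m=|\Omega|$. The cost of the feasible pair $(0,C)$ minus that of $(A^*,B^*)$ is at most
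\[
\|A^*\|_*-\gamma\|A^*\|_1\le\sqrt{nm}-\gamma m .
\]
As $n\to\infty$, we have $m\ge\tau nN/2$ with probability tending to one. On that event the program fails whenever $\gamma^2>2/(\tau N)$. For $\gamma=1/(32\sqrt{p_0n})$, this condition reads $p_0n<\tau N/2048$.

\begin{itemize}
\item Take $p_0=1$ and let $N$ be a large constant multiple of $n$. The program fails, so $\gamma$ cannot be defined with $n$ in place of $N$.
\item Take $N=n$ and let $p_0$ be a small constant. Every entry is observed with probability at least $p_0$, yet the program fails. So the observation probabilities need an upper limit as well.
\end{itemize}

Finally, take $\tau=0$ and $N=3^n$, and observe each entry with probability $p_0=\frac12$. With probability tending to one, some column is entirely unobserved. Setting that column of $B^*$ to zero lowers the objective for every $\gamma$. So $\log N$ cannot be replaced by $\log n$ in the condition on $p_0$. In all three examples the hypotheses printed in \cite[Theorem 1]{CJSC} hold for large $n$.

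\end{document}
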